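\documentclass[10pt,a4paper]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ssq}{\subseteq}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\oac}{\overline{\mathrm{ac}}}
\newcommand{\uac}{\underline{\mathrm{ac}}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Fol}{\mathcal F}
\newcommand{\cL}{\mathcal L}
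\newcommand{\cA}{\mathcal A}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}}

\title{The complexity gap and the range of amorphic complexity for minimal group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the upper amorphic complexity of a minimal action of a locally compact $\sigma$-compact amenable group is either zero or at least one. This confirms a conjecture which Fuhrmann, Gr\"oger, J\"ager and Kwietniak made for $\Z$ and $\R$. We determine all attainable values for abelian, connected and discrete groups, and we construct a group for which the finite values are exactly the non-negative integers. The proofs express separation numbers through the Haar measure of sets of almost periods. For regular model sets, this gives an exact formula in place of the known upper bound.
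\end{abstract}

\section{Introduction}\label{sec:intro}

Topological entropy vanishes on many of the systems studied in aperiodic order, and finer invariants are needed to tell these systems apart. One such invariant is amorphic complexity. It was introduced for $\Z$-actions in \cite{FGJ} and extended to amenable groups by Fuhrmann, Gr\"oger, J\"ager and Kwietniak \cite{FGJK}. Since then, it has been studied for inflation tilings \cite{BGG}, automatic systems \cite{GK}, $\mathcal B$-free shifts \cite{KK} and Toeplitz subshifts \cite{Dr}. The authors of \cite{FGJK} bound it from above for regular model sets, ask which values it can take on minimal actions of a given group, and conjecture that for $\Z$ and $\R$ it avoids the interval $(0,1)$. In this article, we prove the conjecture for all amenable groups, answer the question for the main classes of groups, and replace the bound by an identity.

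We first fix the terminology. Throughout, $G$ is a locally compact, $\sigma$-compact and amenable group with left Haar measure $|\cdot|$. A \emph{dynamical system} $(X,G)$ is a continuous action of $G$ on a compact metric space $(X,d)$. All F\o lner sequences $\Fol=(F_n)$ are left F\o lner sequences of compact sets, and $\ad_\Fol(E)=\varlimsup_n|E\cap F_n|/|F_n|$ is the associated upper density. For $x,y\in X$ and $\delta>0$, put
\[
\Delta(\delta,x,y)=\{g\in G\mid d(gx,gy)\ge\delta\}.
\]
A set $S\ssq X$ is \emph{$(\delta,\nu)$-separated} if $\ad_\Fol(\Delta(\delta,x,y))\ge\nu$ for all $x\ne y$ in $S$. The supremum of the cardinalities of such sets is the \emph{separation number} $\Sep_\Fol(X,\delta,\nu)$. The \emph{lower} and \emph{upper amorphic complexity} are
\[
\uac_\Fol(X,G)=\sup_{\delta>0}\varliminf_{\nu\to0}\frac{\log\Sep_\Fol(X,\delta,\nu)}{-\log\nu},\qquad
\oac_\Fol(X,G)=\sup_{\delta>0}\varlimsup_{\nu\to0}\frac{\log\Sep_\Fol(X,\delta,\nu)}{-\log\nu}.
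\]
Both are infinite if some separation number is infinite. When they agree, their value is the \emph{amorphic complexity} $\ac_\Fol(X,G)$. Our main result is the following.

\begin{theorem}\label{thm:gap}
If $(X,G)$ is minimal, then $\oac_\Fol(X,G)\in\{0\}\cup[1,\infty]$ for every F\o lner sequence $\Fol$. In particular, the amorphic complexity of a minimal system never lies in $(0,1)$.
\end{theorem}

This gap was known for primitive constant length substitutions \cite[Corollary~1.3]{FG}. Minimality cannot be dropped, since Kulczycki realised every value in $(0,1)$ by non-minimal $\Z$-actions (see the introductions of \cite{FGJK,Dr}). The proof, given in Section~\ref{sec:gap}, shows that $a=\oac_\Fol(X,G)<1$ forces $a\le a^2$.

To cover all groups and all F\o lner sequences, we need to know when separation numbers are finite. Let $D_\Fol(x,y)=\varlimsup_n|F_n|^{-1}\int_{F_n}d(gx,gy)\,dg$. The system is \emph{mean equicontinuous} if $\sup_\Fol D_\Fol$ is continuous. By \cite[Theorem~1.1(ii)]{FGJK}, a minimal action of a unimodular group has this property if and only if its separation numbers are finite along every F\o lner sequence. In Section~\ref{sec:finite}, we remove unimodularity and show that a single sequence suffices.

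\begin{theorem}\label{thm:finite}
A minimal system is mean equicontinuous if and only if it has finite separation numbers with respect to some F\o lner sequence. The lower and upper amorphic complexity of a minimal system do not depend on the F\o lner sequence.
\end{theorem}

Accordingly, we omit $\Fol$ for minimal systems. Let $\cA(G)$ be the set of values of $\oac$ on minimal $G$-actions. Let $N$ be the \emph{von Neumann kernel} of $G$, that is, the intersection of the kernels of its continuous finite-dimensional unitary representations.

\begin{theorem}\label{thm:range}\mbox{}
\begin{enumerate}
\item[(i)] If $G$ is compact, then $\cA(G)=\{0\}$. If $G$ is non-compact and $G/N$ is compact, then $\cA(G)=\{0,\infty\}$.
\item[(ii)] If $G/N$ is non-compact and $G$ is abelian, connected or discrete, then $\cA(G)=\{0\}\cup[1,\infty]$. In the abelian and the connected case, each value is attained with $\uac=\oac$.
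\item[(iii)] If $G$ has $\Z$ or $\R$ as a quotient, then $(\alpha,\beta)$ equals $(\uac,\oac)$ for some minimal $G$-action if and only if $0\le\alpha\le\beta$ and $\beta\in\{0\}\cup[1,\infty]$.
\item[(iv)] There is a non-compact $G$ with trivial $N$ such that $\cA(G)=\{0,1,2,\ldots\}\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

The values in $[1,\infty)$ were previously realised by planar model sets \cite[Section~5]{FGJK}, by Kasjan and Keller for $\Z$ (together with $\infty$) \cite{KK}, and by Drewlo for finitely generated torsion-free nilpotent groups \cite[Theorem~1.2]{Dr}. Part (iii) shows that Theorem~\ref{thm:gap} has no analogue for lower amorphic complexity. Part (iv) shows that (ii) does not extend to all groups. For the groups not covered by (i)--(iv), we do not determine $\cA(G)$ beyond the inclusion given by Theorem~\ref{thm:gap}.

Finally, consider a cut and project scheme $(G,H,\cL)$, a regular window $W\ssq H$ and the dynamical hull $\Omega(W)$ of the resulting model set (see Section~\ref{sec:model} for definitions). For irredundant $W$, \cite[Theorem~1.3]{FGJK} states that $\oac$ is at most $\ubox H/(\ubox H-\ubox\partial W)$, where $\ubox$ is the upper box dimension. This bound is not always attained, and Drewlo \cite{Dr} found that it can fail when $H$ is an odometer. The quantity which governs the complexity is the size of the set of \emph{almost periods}
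\[
P(\nu)=\{h\in H\mid m_H(W\triangle(W+h))<\nu\},
\]
where $m_H$ denotes Haar measure.

\begin{theorem}\label{thm:model}
Let $G$ and $H$ be second countable and let $W$ be a regular window. For every F\o lner sequence $\Fol$ and every non-empty closed invariant set $X\ssq\Omega(W)$,
\[
\uac_\Fol(X,G)=\varliminf_{\nu\to0}\frac{\log m_H(P(\nu))}{\log\nu},\qquad
\oac_\Fol(X,G)=\varlimsup_{\nu\to0}\frac{\log m_H(P(\nu))}{\log\nu}.
\]
The latter is $0$ if $\partial W=\emptyset$ and at least $1$ otherwise. If $H=\R^M$, then both quantities lie between $M$ and $M/(M-\ubox\partial W)$.
\end{theorem}

No irredundancy and no assumption on the dimension of $H$ is needed. For symbolic model sets, the link between densities of disagreement and symmetric differences of windows appears in \cite[Theorem~1.1]{Dr}.

\section{Finite separation numbers and compact groups}\label{sec:finite}

In this section, we translate separation numbers into Haar measures of subsets of a compact group. We then show that this translation is available whenever a minimal system has finite separation numbers.

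\subsection{A volume formula}

The next notion is that of a topo-isomorphic extension of an equicontinuous system. Its equivalence with mean equicontinuity is due to \cite{DG} for $\Z$ and to \cite{FGL} in general.

\begin{definition}
A \emph{parametrisation} of a minimal system $(X,G)$ consists of a compact metrisable group $K$, a continuous homomorphism $\tau\colon G\to K$ with dense image, a closed subgroup $J\le K$ and a factor map $\pi\colon X\to K/J$, where $g$ acts on $K/J$ as left multiplication by $\tau(g)$. We require that $(X,G)$ has a unique invariant probability measure $\mu$ and that $\pi$ is injective on a Borel set $X_0$ with $\mu(X_0)=1$.
\end{definition}

Fix a parametrisation and let $m$ be the Haar probability measure of $K$. By the Lusin--Souslin Theorem, there is a Borel map $\phi\colon K\to X$ with $\phi(u)\in X_0$ and $\pi(\phi(u))=uJ$ for almost every $u$. Then $\phi_*m=\mu$, and for each $g\in G$,
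\begin{equation}\label{eq:equiv}
\phi(\tau(g)u)=g\phi(u)\quad\text{for almost every }u.
\end{equation}
For $k\in K$ and $\delta,\nu>0$, we set
\begin{gather*}
\rho_\delta(k)=m\{u\in K\mid d(\phi(u),\phi(uk))\ge\delta\},\\
B(\delta,\nu)=\{k\in K\mid\rho_\delta(k)<\nu\},\qquad V(\delta,\nu)=m(B(\delta,\nu)).
\end{gather*}
Invariance of $m$ and the triangle inequality give $\rho_\delta(k^{-1})=\rho_\delta(k)$ and $\rho_{\delta+\delta'}(kk')\le\rho_\delta(k)+\rho_{\delta'}(k')$. Hence $B(\delta,\nu)$ is symmetric and
\begin{equation}\label{eq:product}
B(\delta,\nu)B(\delta',\nu')\ssq B(\delta+\delta',\nu+\nu').
\end{equation}
Translations are continuous in measure, so $\rho_\eta(k)\to0$ as $k\to e$ for each $\eta>0$. Moreover, $\rho_{\delta-\eta}(k)\to\rho_\delta(k)$ as $\eta\downarrow0$. It follows that $B(\delta,\nu)$ is an open neighbourhood of $e$.

\begin{proposition}\label{prop:volume}
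A minimal system with a parametrisation is mean equicontinuous, and for every F\o lner sequence $\Fol$,
\[
1/V(2\delta,\nu)\le\Sep_\Fol(X,\delta,\nu)\le1/V(\delta/2,\nu/2).
\]
Consequently, $\oac_\Fol(X,G)=\sup_{\delta>0}\varlimsup_{\nu\to0}\log V(\delta,\nu)/\log\nu$, and likewise for $\uac_\Fol$ with $\varliminf$.
\end{proposition}
\begin{proof}
Let $\pi(x)=kJ$ and $\pi(y)=k'J$. Let $\lambda$ be a weak-$*$ limit point of the averages over $F_n$ of the point masses at $(gx,gy)$. Then $\lambda$ is invariant. Both of its marginals are therefore $\mu$, and $\lambda(X_0\times X_0)=1$. The measure $(\pi\times\pi)_*\lambda$ lives on the $K$-orbit of $(kJ,k'J)$ and is $K$-invariant, as $\tau(G)$ is dense. So it is the image of $m$ under $u\mapsto(ukJ,uk'J)$. Since $\pi\times\pi$ is injective on $X_0\times X_0$, we conclude that $\lambda$ is the image of $m$ under $u\mapsto(\phi(uk),\phi(uk'))$.

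In particular, $D_\Fol(x,y)=\int d(\phi(uk),\phi(uk'))\,dm(u)$. This is independent of $\Fol$ and continuous in $(k,k')$, which gives mean equicontinuity. Further, the Portmanteau Theorem yields
\begin{equation}\label{eq:sandwich}
\rho_{2\delta}(k^{-1}k')\le\ad_\Fol(\Delta(\delta,x,y))\le\rho_\delta(k^{-1}k').
\end{equation}
If $\{x_i\}$ is $(\delta,\nu)$-separated and $\pi(x_i)=k_iJ$, then the sets $k_iB(\delta/2,\nu/2)$ are disjoint by \eqref{eq:product} and \eqref{eq:sandwich}. This is the upper bound. Conversely, take a maximal family $\{k_i\}$ with $k_i^{-1}k_j\notin B(2\delta,\nu)$ for $i\ne j$. It is finite, and the sets $k_iB(2\delta,\nu)$ cover $K$. Any points $x_i\in\pi^{-1}(k_iJ)$ are $(\delta,\nu)$-separated by \eqref{eq:sandwich}, which gives the lower bound.
\end{proof}

\subsection{Finiteness along a single F\o lner sequence}

For a left F\o lner sequence, $D_\Fol$ need not be invariant. We get around this by observing that along a subsequence, it becomes invariant almost everywhere. For countable groups, related results on mean equicontinuity along a single sequence were obtained by Liu \cite{Liu}, using joinings.

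\begin{proposition}\label{prop:param}
A minimal system with finite separation numbers with respect to some F\o lner sequence $\Fol$ has a parametrisation.
\end{proposition}
\begin{proof}
Assume $\diam X\le1$ and put $D_n(x,y)=|F_n|^{-1}\int_{F_n}d(gx,gy)\,dg$. Let $S$ be an $(\eps,\eps)$-separated set of maximal cardinality. Every $x\in X$ satisfies $D_\Fol(x,s)<2\eps$ for some $s\in S$. So the closed sets $\{x\mid D_n(x,s)\le2\eps\text{ for all }n\ge n_0\}$, with $s\in S$ and $n_0\in\N$, cover $X$. By Baire's Theorem, there is a non-empty open set $U_\eps$ with $D_\Fol\le4\eps$ on $U_\eps\times U_\eps$.

Let $\mu$ be any invariant probability measure. It has full support by minimality. By the mean ergodic theorem \cite{Gr}, $D_n$ converges in $L^2(\mu\times\mu)$ to the conditional expectation $E(d\mid\mathcal I)$ with respect to the invariant $\sigma$-algebra. Pass to a subsequence which converges almost everywhere, and let $D'$ be the limit superior along it. Then $D'$ is a Borel pseudometric, $D'\le D_\Fol$, and $D'=E(d\mid\mathcal I)$ almost everywhere.

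\begin{claim}
$D'$ agrees almost everywhere with a continuous invariant pseudometric $\sigma$.
\end{claim}
\begin{proof}[Proof of the claim]
For each $g$, we have $D'\le4\eps$ almost everywhere on $gU_\eps\times gU_\eps$. Finitely many of the sets $gU_\eps$ cover $X$. Let $\eta_\eps$ be a Lebesgue number of this cover. By Fubini's Theorem, there is a set $X_1$ of full measure such that for all $x\in X_1$ and $\eps\in\{1,\frac12,\frac13,\ldots\}$, we have $D'(x,z)\le4\eps$ for almost every $z$ with $d(x,z)<\eta_\eps$. If $x,y\in X_1$ and $d(x,y)<\eta_\eps$, then the $\eta_\eps$-balls around $x$ and $y$ meet in a set of positive measure. Hence $D'(x,y)\le8\eps$. So $D'$ is uniformly continuous on the dense set $X_1\times X_1$ and extends from there to a continuous pseudometric $\sigma$. Being continuous and almost everywhere invariant, $\sigma$ is invariant.
\end{proof}

The quotient $X/\sigma$ is an isometric factor of $X$. Hence $\sigma(x,y)$ depends only on $\pi(x)$ and $\pi(y)$, where $\pi$ is the map onto the maximal equicontinuous factor. The function $x\mapsto\mu\{y\mid\sigma(x,y)<\eps\}$ is invariant and lower semicontinuous, so it equals a constant $v>0$. As the set $\{\sigma<\eps\}$ is invariant,
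\[
\int_{\{\sigma<\eps\}}d(x,y)\,d\mu(x)\,d\mu(y)=\int_{\{\sigma<\eps\}}\sigma(x,y)\,d\mu(x)\,d\mu(y)\le\eps v.
\]
For a $1$-Lipschitz function $f$, put $f_\eps(x)=v^{-1}\int_{\{y\mid\sigma(x,y)<\eps\}}f\,d\mu$. This is a Borel function of $\pi(x)$, and $\|f-f_\eps\|_{L^1(\mu)}\le\eps$. Thus $f$ agrees almost everywhere with a function of $\pi(x)$. Taking a countable family of such $f$ which separates points, we see that $\pi$ is injective on a Borel set of full $\mu$-measure.

Finally, the maximal equicontinuous factor has the form $K/J$ and is uniquely ergodic. Given invariant measures $\mu_1,\mu_2$, apply the above to $\mu=(\mu_1+\mu_2)/2$. Then $\pi_*\mu_1=\pi_*\mu_2$ implies $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Mean equicontinuous systems have finite separation numbers with respect to every F\o lner sequence \cite[Proposition~3.1]{FGJK}. The converse follows from Propositions~\ref{prop:param} and~\ref{prop:volume}. So either both complexities are infinite for all $\Fol$, or they are given by the formulas of Proposition~\ref{prop:volume}, in which $\Fol$ does not occur.
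\end{proof}

\section{The complexity gap}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}. The key lemma says that if almost periods are abundant, then they are more accurate than their definition requires. It is in the spirit of Kolmogorov's continuity criterion for the process $k\mapsto\phi(uk)$. The choice of a scale with slow volume growth, which deals with non-commutativity, is modelled on Talagrand's pair reduction lemma (see \cite[Lemma~B.2.7]{Ta} and \cite{KU}).

\begin{lemma}\label{lem:key}
Fix a parametrisation. Let $r\in\N$, $\delta>0$ and $0<t\le\nu$. If
\[
(4r+2)\,\nu<V(\delta,t)^{1+1/r},
\]
then $B(\delta,\nu)\ssq B((4r+4)\delta,5t)$.
\end{lemma}
\begin{proof}
Write $B=B(\delta,t)$, $v=m(B)$ and $B_j=B(j\delta,j\nu)$. Then $B\ssq B_1\ssq B_2\ssq\ldots$ and $B_iB_j\ssq B_{i+j}$. Since $m(B_{2r+1})/m(B_1)\le1/v$, there is $j\in\{1,3,\ldots,2r-1\}$ with
\begin{equation}\label{eq:growth}
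m(B_{j+2})\le v^{-1/r}m(B_j).
\end{equation}
For $u\in K$, let $A(u)=\{ub\mid b\in B,\ d(\phi(u),\phi(ub))<\delta\}$, and call $u$ \emph{good} if $m(A(u))\ge v/2$. We have
\[
\int_K\big(v-m(A(u))\big)\,dm(u)=\int_B\rho_\delta\,dm\le vt,
\]
so the points which are not good have measure at most $2t$.

Suppose that $k\in B_1$ and $\rho_{(4r+4)\delta}(k)\ge5t$. Then there is $u$ such that $u$ and $uk$ are both good and $d(\phi(u),\phi(uk))\ge(4r+4)\delta$. Note that $A(u)$ and $A(uk)$ lie in $uB_2$. Consider
\[
Q=\{(x,y)\in uB_2\times uB_j\mid d(\phi(x),\phi(y))\ge(j+2)\delta\}.
\]
For each $y\in uB_j$, the point $\phi(y)$ is at distance at least $(2r+2)\delta$ from $\phi(u)$ or from $\phi(uk)$. As $j+2\le2r+1$, the set $Q$ contains $A(u)\times\{y\}$ or $A(uk)\times\{y\}$. Therefore,
\[
(m\times m)(Q)\ge\frac v2\,m(B_j).
\]
On the other hand, $x^{-1}y\in B_{j+2}$ for all $(x,y)\in Q$. Substituting $y=xh$, we get
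\[
(m\times m)(Q)\le\int_{B_{j+2}}\rho_{(j+2)\delta}(h)\,dm(h)\le(2r+1)\,\nu\,m(B_{j+2}).
\]
Together with \eqref{eq:growth}, these estimates give $v^{1+1/r}\le(4r+2)\nu$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose $a=\oac_\Fol(X,G)<1$. By Proposition~\ref{prop:param}, there is a parametrisation. Choose $a<\alpha<\beta<1$ and $r\in\N$ with $\alpha(1+1/r)<\beta$, and let $\delta>0$. By Proposition~\ref{prop:volume}, $V(\delta,t)\ge t^\alpha$ for all small $t$. Hence Lemma~\ref{lem:key} applies with $\nu=t^\beta$ for all small $t$ and yields
\[
V((4r+4)\delta,5t)\ge V(\delta,t^\beta)\ge t^{\alpha\beta}.
\]
As $\delta$ was arbitrary, Proposition~\ref{prop:volume} gives $a\le\alpha\beta$. Letting $\alpha$ and $\beta$ decrease to $a$, we obtain $a\le a^2$ and thus $a=0$.
\end{proof}

For subshifts, the loss in $\delta$ is immaterial, and we get a statement of Morse--Hedlund type.

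\begin{corollary}
If $G$ is discrete, then every infinite minimal $G$-subshift over a finite alphabet has $\oac\ge1$.
\end{corollary}
\begin{proof}
Suppose $\oac<1$, and choose $\alpha,\beta,r$ as above. Put $\omega(k)=m\{u\mid\phi(u)(e)\ne\phi(uk)(e)\}$. Then $\omega\le\rho_\delta$ for small $\delta$, so $m\{\omega<t\}\ge t^\alpha$ for small $t$. The proof of Lemma~\ref{lem:key} works for any continuous pseudometric. We apply it with $\delta=1/(4r+4)$ to the $\{0,1\}$-valued pseudometric which compares the symbols at $e$. This gives $\{\omega<t^\beta\}\ssq\{\omega<5t\}$ for all small $t$. Hence $\omega$ takes no small positive values, and $K_0=\{\omega=0\}$ is an open subgroup. By \eqref{eq:equiv}, $\phi(uk)=\phi(u)$ almost everywhere for each $k\in K_0$. So $\phi$ is essentially constant on each of the finitely many cosets $uK_0$. Thus $X$, the support of $\phi_*m$, is finite.
\end{proof}

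\section{Application to regular model sets}\label{sec:model}

In this section, $G$ and $H$ are second countable locally compact abelian groups, written additively. Let $\cL\le G\times H$ be a uniform lattice which projects injectively onto a subgroup $L$ of $G$ and densely into $H$. We write its elements as $(l,l^*)$ and put $\Lambda(E)=\{l\in L\mid l^*\in E\}$ for $E\ssq H$. A \emph{regular window} is a non-empty compact set $W\ssq H$ with $W=\overline{\inte W}$ and $m_H(\partial W)=0$. The hull $\Omega(W)$ is the closure of the set of translates of $\Lambda(W)$ in the local topology, and $g$ acts by $\Gamma\mapsto\Gamma-g$.

We use the following standard facts, see \cite{Sch} and \cite[Section~5.1]{FGJK}.
\begin{enumerate}
\item[(H1)] For each $\delta>0$, there are neighbourhoods $C,O$ of $0$ in $G$, with $C$ compact, such that $d(\Gamma,\Gamma')<\delta$ whenever $(\Gamma-v)\cap C=\Gamma'\cap C$ for some $v\in O$.
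\item[(H2)] For $f\in C_c(G)$, the map $\Gamma\mapsto\sum_{\gamma\in\Gamma}f(\gamma)$ is continuous on $\Omega(W)$.
\item[(H3)] There are compact sets $A\ssq G$ and $B\ssq H$ such that each $\Gamma\in\Omega(W)$ satisfies $\Lambda(\inte W+t)\ssq\Gamma-s\ssq\Lambda(W+t)$ for some $(s,t)\in A\times B$.
\end{enumerate}
Here, (H3) holds for the translates of $\Lambda(W)$ because $\cL$ is cocompact, and it passes to limits.

Normalise the Haar measures so that $\cL$ has covolume one, and let $q\colon G\times H\to(G\times H)/\cL$ be the projection. Then $g\in\Lambda(E)+C$ if and only if $q(g,0)\in q(C\times(-E))$. The rotation action of $G$ on the quotient is uniquely ergodic. Hence, for every F\o lner sequence,
\begin{align}
\ad_\Fol(\Lambda(E)+C)&\le|C|\,m_H(E)&&\text{for compact $C,E$},\label{eq:up}\\
\ad_\Fol(\Lambda(E)+O)&\ge|O|\,m_H(E)&&\text{for open $O,E$ with $q$ injective on $O\times(-E)$}.\label{eq:low}
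\end{align}
The function $\omega(h)=m_H(W\triangle(W+h))$ is continuous, even and subadditive. We have $P(\nu)=\{\omega<\nu\}$, and $P(\nu)\ssq W-W$ for $\nu\le2m_H(W)$.

\begin{proposition}\label{prop:model}
Let $X\ssq\Omega(W)$ be non-empty, closed and invariant. For each sufficiently small $\delta>0$, there is $c>0$ such that for all $\Fol$ and all small $\nu$,
\[
\frac{c}{m_H(P(\nu/c))}\le\Sep_\Fol(X,\delta,\nu)\le\frac1{c\,m_H(P(c\nu))}.
\]
\end{proposition}
\begin{proof}
For the upper bound, take $C,O$ from (H1). Let $\Gamma,\Gamma'$ have parameters $(s,t),(s',t')$ in (H3), with $s-s'\in O$. Then $(\Gamma-s)\triangle(\Gamma'-s')\ssq\Lambda(E)$, where
\[
E=\big((W+t)\setminus(\inte W+t')\big)\cup\big((W+t')\setminus(\inte W+t)\big)
\]
is compact of measure $\omega(t-t')$. By (H1) with $v=s-s'$, we get $\Delta(\delta,\Gamma,\Gamma')\ssq\Lambda(E)+s'-C$. By \eqref{eq:up}, this set has density at most $|C|\,\omega(t-t')$. Now cover $A$ by $n$ sets whose difference sets lie in $O$. Among the members of a $(\delta,\nu)$-separated set, consider those whose parameter $s$ lies in one given piece. The corresponding sets $t+P(\nu/(2|C|))$ are disjoint and contained in $B+W-W$. Hence
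\[
\Sep_\Fol(X,\delta,\nu)\le n\,m_H(B+W-W)\big/m_H\big(P(\nu/(2|C|))\big).
\]

For the lower bound, pick $\Gamma\in X$ with $\Lambda(\inte W+t)\ssq\Gamma\ssq\Lambda(W+t)$ for some $t$. Let $B_0$ be a precompact open neighbourhood of $0$ in $H$, and let $E_0=W+t+\overline{B_0}$. The set $\Lambda(E_0)$ is uniformly discrete and contains $\Gamma+l$ whenever $l^*\in B_0$. Choose $f\in C_c(G)$ which equals $1$ on a symmetric open neighbourhood $O$ of $0$. We take its support so small that no translate of it contains two points of $\Lambda(E_0)$ and that $q$ is injective on $O\times(-E_0)$. By (H2), for small $\delta$, any two elements of $\Omega(W)$ whose $f$-sums differ by $1$ have distance at least $\delta$.

Let $l_1^*,l_2^*\in B_0$. The set $(\Gamma+l_1)\triangle(\Gamma+l_2)$ contains $\Lambda(E)$, where
\[
E=\big((\inte W+t+l_1^*)\setminus(W+t+l_2^*)\big)\cup\big((\inte W+t+l_2^*)\setminus(W+t+l_1^*)\big)
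\]
is open of measure $\omega(l_1^*-l_2^*)$. For $g\in\Lambda(E)+O$, the $f$-sums of $\Gamma+l_1-g$ and $\Gamma+l_2-g$ differ by $1$. So \eqref{eq:low} gives
\[
\ad_\Fol(\Delta(\delta,\Gamma+l_1,\Gamma+l_2))\ge|O|\,\omega(l_1^*-l_2^*).
\]
Take a maximal family of points $l_i^*\in B_0$ with $\omega(l_i^*-l_j^*)\ge\nu$ for $i\ne j$. It is finite, and since the projection of $\cL$ to $H$ is dense, the sets $l_i^*+P(2\nu)$ cover $B_0$. Thus $\Sep_\Fol(X,\delta,|O|\nu)\ge m_H(B_0)/m_H(P(2\nu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The two formulas follow from Proposition~\ref{prop:model}. If $\partial W=\emptyset$, then $W$ is compact and open. So $\omega$ vanishes near $0$, and the complexity is $0$.

Suppose $\partial W\ne\emptyset$. Then $\omega$ takes arbitrarily small positive values. Indeed, otherwise $\omega(h)=0$ for all $h$ near $0$. As $W$ is the support of $m_H|_W$, this would give $W+h=W$ for these $h$, and $W$ would be open. Now let $\omega(h)=2\nu>0$ and $E=W\triangle(W+h)$. For $b\in P(\nu)$, we have $m_H(E\triangle(E+b))\le2\omega(b)$ and hence $m_H(E\cap(E+b))\ge\nu$. Therefore,
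\[
\nu\,m_H(P(\nu))\le\int_Hm_H(E\cap(E+b))\,db=m_H(E)^2=4\nu^2 .
\]
So $m_H(P(\nu))\le4\nu$ for arbitrarily small $\nu$, which gives $\oac_\Fol\ge1$.

Finally, let $H=\R^M$. For $0<\|h\|\le\diam W$ and $n=\lfloor\diam W/\|h\|\rfloor+1$, we have $2m_H(W)=\omega(nh)\le n\,\omega(h)$. Hence $P(\nu)$ lies in a ball of radius $O(\nu)$, and $\uac_\Fol\ge M$. In the other direction, $W\triangle(W+h)$ lies in the closed $\|h\|$-neighbourhood of $\partial W$. Thus $\omega(h)<\|h\|^s$ for $0<s<M-\ubox\partial W$ and small $h\ne0$. So $P(\nu)$ contains the ball of radius $\nu^{1/s}$ around $0$ for small $\nu$, and $\oac_\Fol\le M/s$.
\end{proof}

\begin{remark}
The last step is the estimate used in \cite{FGJK}, and it relies on balls being connected. For the dyadic integers, the closures of the sets in Lemma~\ref{lem:profinite} below are regular windows with a single boundary point which realise every pair $\uac\le\oac$ with $\oac\ge1$. Drewlo \cite{Dr} had obtained such a window, in an odometer, with infinite complexity.
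\end{remark}

\section{Attainable values}\label{sec:range}

This section contains the proof of Theorem~\ref{thm:range}. All examples come from windows in compact groups, as in \cite{FGJK,Dr}.

\subsection{Windows in compact groups}

Let $K$ be a compact metrisable group. For a Borel set $W\ssq K$, we now write $\omega(k)=m(W\triangle Wk)$ and $P(\nu)=\{\omega<\nu\}$. The \emph{lower} and \emph{upper exponent} of $W$ are the lower and upper limit of $\log m(P(\nu))/\log\nu$ as $\nu\to0$.

The exponents do not change if $P(\nu)$ is replaced by $O\cap P(\nu)$ for a neighbourhood $O$ of $e$. To see this, cover $K$ by $n$ Borel sets $O_i$ with $O_i^{-1}O_i\ssq O$. Some $O_i\cap P(\nu)$ has measure at least $m(P(\nu))/n$, and a translate of it lies in $O\cap P(2\nu)$. We use this observation without further mention.

\begin{lemma}\label{lem:window}
Let $\tau\colon G\to K$ be a continuous homomorphism with dense image, and let $U\le G$ be an open subgroup. If $\tau(U)W=W$ and $m(\partial W)=0$, then there is a minimal $G$-action whose lower and upper amorphic complexity are the exponents of $W$.
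\end{lemma}
\begin{proof}
The set $U\backslash G$ is countable, and $(hx)(Ug)=x(Ugh)$ defines a continuous action on $\{0,1\}^{U\backslash G}$. Put $x_k(Ug)=\mathbf 1_W(\tau(g)k)$. The closure of $\{(k,x_k)\mid k\in K\}$ in $K\times\{0,1\}^{U\backslash G}$ is invariant. Let $X$ be a minimal subset of it. The projection $X\to K$ is onto, and its fibre over $k$ is $\{(k,x_k)\}$ unless $k$ lies in the null set $\bigcup_g\tau(g)^{-1}\partial W$. So we have a parametrisation with $\phi(k)=(k,x_k)$.

Equip $X$ with the maximum of a left-invariant metric $d_K$ and a standard Cantor metric. For each coset, $x_u$ and $x_{uk}$ differ there on a set of $u$ of measure $\omega(k)$. Hence, for small $\delta$, we have $\omega\le\rho_\delta$, and there is $n_\delta$ with $\rho_\delta(k)\le n_\delta\,\omega(k)$ whenever $d_K(e,k)<\delta$. The statement follows from Proposition~\ref{prop:volume}.
\end{proof}

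\begin{lemma}\label{lem:circle}
For each $a\in[1,\infty]$, there is $W\ssq\T=\R/\Z$ with countable boundary both of whose exponents equal $a$.
\end{lemma}
\begin{proof}
For $a=1$, take an interval. Otherwise, place consecutive intervals $I_1,I_2,\ldots$ of decreasing lengths $\ell_n$ in $[0,1/4]$, and let $W=\bigcup_{n\text{ odd}}I_n$. With $n(h)=\#\{n\mid\ell_n\ge|h|\}$, we have for small $h\neq0$
\[
|h|\,(n(h)-1)\le\omega(h)\le2|h|\,n(h)+2\sum_{\ell_n<|h|}\ell_n.
\]
For $a<\infty$, take $\ell_n=c\,n^{-a/(a-1)}$. Then $\omega(h)$ is comparable to $|h|^{1/a}$. For $a=\infty$, take $\ell_n=c/(n\log^2(n+1))$. Then $\omega(h)\ge c'/\log^2|h|$.
\end{proof}

\begin{lemma}\label{lem:profinite}
Let $K=K_0\supsetneq K_1\supsetneq\ldots$ be open normal subgroups with trivial intersection, and let $\beta\in[1,\infty]$. Then there is an open set $W\ssq K$ with $\partial W=\{e\}$ and upper exponent $\beta$. If $[K:K_n]=p^n$ for some $p$ and all $n$, then the lower exponent can be prescribed to be any $\alpha\in[0,\beta]$.
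\end{lemma}
\begin{proof}
We start with an observation on finite groups.
\begin{claim}
Let $Q$ be a non-trivial finite group and $48\log\#Q/\#Q\le\theta\le1/2$. Then there is $A\ssq Q$ with $\#A\le2\theta\#Q$ and $\#(A\triangle Ak)\ge\theta\#Q/6$ for all $k\ne e$.
\end{claim}
\begin{proof}[Proof of the claim]
Put each element into $A$ independently with probability $\theta$. The first property fails with probability at most $1/2$. For $k\ne e$, there are at least $\#Q/3$ disjoint pairs $\{x,xk\}$. Independently and with probability at least $\theta$, each of them has exactly one element in $A$, in which case $xk\in A\triangle Ak$. By Chernoff's bound, the second property fails for $k$ with probability at most $e^{-\theta\#Q/24}\le(\#Q)^{-2}$. These probabilities add up to less than $1$.
\end{proof}

Let $p_j=[K:K_j]$. Suppose that for $j\ge j_0\ge1$, we are given increasing integers $n(j)>j$ and numbers $\eps_j$ such that, with $R_j=K_{n(j)}$ and $r_j=p_{n(j)}$,
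\begin{equation}\label{eq:param}
\eps_{j+1}\le\eps_j/2\qquad\text{and}\qquad48\log r_j/r_j\le\eps_j\le1/(2p_j).
\end{equation}
Apply the claim to $Q=K_j/R_j$ and $\theta=p_j\eps_j$, and let $A_j\ssq K_j$ be the preimage of the resulting set. Pick $z_j\in K_{j-1}\setminus K_j$, and put $W_j=z_jA_j$ and $W=\bigcup_{j\ge j_0}W_j$. The cosets $z_jK_j$ are disjoint and converge to $e$, so $W$ is open with $\partial W=\{e\}$. Also, $m(W_j)\le2\eps_j$.

If $k\in R_j$, then $W_ik=W_i$ for $i\le j$, and so $\omega(k)\le8\eps_{j+1}$. If $k\in K_{j_0}\setminus R_j$, then $k\in K_i\setminus R_i$ for some $j_0\le i\le j$, because $R_i\ssq K_{i+1}$. In this case $k$ preserves $z_iK_i$, so $\omega(k)\ge m(W_i\triangle W_ik)\ge\eps_i/6\ge\eps_j/6$. Thus
\[
K_{j_0}\cap P(\eps_j/6)\ssq R_j\ssq P(9\eps_{j+1}).
\]
By monotonicity of $P$, the upper and lower exponent of $W$ are, respectively,
\[
\varlimsup_{j\to\infty}\frac{\log r_j}{-\log\eps_j}\qquad\text{and}\qquad\varliminf_{j\to\infty}\frac{\log r_j}{-\log\eps_{j+1}}.
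\]

For the first statement, take $\eps_j=r_j^{-1/\beta}\log^2r_j$ if $\beta<\infty$, and $\eps_j=1/\log r_j$ if $\beta=\infty$. Then \eqref{eq:param} holds provided $n(j)$ grows fast enough.

For the second statement, let $\eps_j=p^{-m_j}$, where $m_{j_0}=j_0+1$ and
\[
n(j)=\begin{cases}\lceil\beta m_j+\sqrt{m_j}\,\rceil&\text{if }\beta<\infty,\\ j\,m_j&\text{if }\beta=\infty,\end{cases}
\qquad
m_{j+1}=\begin{cases}j\,n(j)&\text{if }\alpha=0,\\ \lceil n(j)/\alpha\rceil&\text{if }0<\alpha<\infty,\\ m_j+1&\text{if }\alpha=\infty.\end{cases}
\]
If $j_0$ is large, then $(m_j)$ is strictly increasing and \eqref{eq:param} holds. Moreover, $n(j)/m_j\to\beta$ and $n(j)/m_{j+1}\to\alpha$.
\end{proof}

\subsection{Abelian, connected and discrete groups}

By Section~\ref{sec:finite}, a minimal action of a quotient of $G$ has the same complexities when regarded as a $G$-action, since it has the same parametrisations. Note also that the one-point action has complexity $0$.

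\begin{proof}[Proof of Theorem~\ref{thm:range}(i)--(iii)]
(i) Suppose $G/N$ is compact and $(X,G)$ is minimal with $\oac<\infty$. Take a parametrisation. By the Peter--Weyl Theorem, $\tau$ is trivial on $N$. So \eqref{eq:equiv} shows that each element of $N$ fixes $\mu$-almost every point, and hence every point. Thus the action factors through a compact group. It is therefore equicontinuous and has complexity $0$.

If $G$ is compact, all its actions are equicontinuous. Otherwise, there is $g\ne e$ in $N$. By Veech's Theorem \cite{Ve}, $G$ has a free minimal action on a compact Hausdorff space. Take a continuous real function $f$ on this space with $f\circ g\ne f$. As $G$ is $\sigma$-compact, the closed invariant unital algebra generated by $f$ is separable. It defines a minimal metrisable factor on which $g$ acts non-trivially. By the above, this factor has $\oac=\infty$.

(iii) The conditions are necessary by Theorem~\ref{thm:gap}. Given $\alpha\le\beta$ with $\beta\ge1$, let $W$ be the subset of the dyadic integers $\Z_2$ provided by Lemma~\ref{lem:profinite}. For $\Z$, apply Lemma~\ref{lem:window} with $U=\{0\}$. For $\R$, use the scheme $(\R,\Z_2,\{(n,n)\mid n\in\Z\})$ with the regular window $W\cup\{0\}$, and apply Theorem~\ref{thm:model} to a minimal subset of the hull.

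(ii) By Theorem~\ref{thm:gap}, it remains to realise a given $a\in[1,\infty]$. If $G$ is connected, then $G/N$ is the product of $\R^n$ and a compact group by the Freudenthal--Weil Theorem \cite[16.4.6]{Di}. Here $n\ge1$, so (iii) applies.

If $G$ is abelian, then $G\cong\R^n\times G'$, where $G'$ has a compact open subgroup \cite[24.30]{HR}. In view of (iii), we may therefore pass to a quotient and assume that $G$ is countably infinite and discrete. If some character of $G$ has infinite image, we use Lemmas~\ref{lem:circle} and~\ref{lem:window}. Otherwise, the dual of $G$ is a compact torsion group, which has bounded exponent by Baire's Theorem. So $G$ has bounded exponent and is a direct sum of finite cyclic groups. It then maps densely into $(\Z/p\Z)^\N$ for some prime $p$, and we use Lemma~\ref{lem:profinite} with $\alpha=\beta=a$, followed by Lemma~\ref{lem:window}.

Let $G$ be discrete. If $G$ has finite quotients of unbounded order, then it maps densely into an infinite metrisable profinite group, and Lemmas~\ref{lem:profinite} and~\ref{lem:window} apply. Otherwise, $G$ has a smallest normal subgroup of finite index. As $G/N$ is infinite, some finite-dimensional unitary representation must then have infinite image. This image is amenable and hence virtually solvable by the Tits alternative \cite{Ti}. Its closure $K$ is a compact Lie group whose identity component $K^\circ$ is a non-trivial torus. Take a non-trivial character $\chi\colon K^\circ\to\T$ and $W\ssq\T$ from Lemma~\ref{lem:circle}. Since $K^\circ$ is open in $K$, the set $\chi^{-1}(W)\ssq K$ has null boundary and the same exponents as $W$. Lemma~\ref{lem:window} finishes the proof.
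\end{proof}

\subsection{A group with integer complexities}

Put $n_1=9$, and define recursively
\[
S_j=\mathrm{Alt}(n_j),\qquad q_j=\#S_1\cdots\#S_j,\qquad n_{j+1}=q_j^{\,j}.
\]
We let $S_j$ act on $\{1,\ldots,n_j\}$ from the right, and denote the stabiliser of $1$ by $T_j$. Set $K=\prod_jS_j$ and $K_j=\prod_{i\ge j}S_i$, and let
\[
G=\{g\in K\mid g_j\in T_j\text{ for all but finitely many }j\}.
\]
We topologise $G$ so that $U=\prod_jT_j$ is a compact open subgroup. As a strictly increasing union of compact open subgroups, $G$ is $\sigma$-compact, amenable and non-compact. It embeds continuously and densely into $K$, so $N$ is trivial. The next two propositions prove Theorem~\ref{thm:range}(iv).

\begin{proposition}
Every $b\in\{1,2,\ldots\}\cup\{\infty\}$ belongs to $\cA(G)$.
\end{proposition}
\begin{proof}
Let $b_j=\min\{b,j\}$ and $I_j=\{1,\ldots,b_j\}$. For $u\in K$, let $\iota(u)$ be the least $j$ with $1\cdot u_j\notin I_j$. Let $W$ be the set of $u$ for which $\iota(u)$ exists and is even. Then $UW=W$ and $m(\partial W)=0$. By Lemma~\ref{lem:window}, it suffices to show that $W$ has upper exponent $b$.

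Suppose $k_j$ does not preserve $I_j$. Let $i\le j$ be minimal such that $k_i$ does not preserve $I_i$, and pick $x\in I_i$ with $xk_i\notin I_i$. Consider those $u$ with $1\cdot u_l=1$ for $l<i$, $1\cdot u_i=x$ and $1\cdot u_{i+1}\notin I_{i+1}$. They satisfy $\iota(u)=i+1$ and $\iota(uk)=i$. Hence $\omega(k)\ge\nu_j$, where $\nu_j=1/(2q_{j-1}n_j)=n_j^{-1-o(1)}$. This gives $m(P(\nu_j))\le\binom{n_j}{b_j}^{-1}$, so the upper exponent is at least $b$.

Conversely, let $b<\infty$. If $k\in K_j$ and $k_j$ preserves $I_j$, then $\iota(u)=\iota(uk)$ unless $1\cdot u_{j+1}$ or $1\cdot u_{j+1}k_{j+1}$ lies in $I_{j+1}$. So $\omega(k)\le2b/n_{j+1}$. For $2b/n_{j+1}<\nu\le2b/n_j$, we obtain $m(P(\nu))\ge n_j^{-b}/q_{j-1}\ge\nu^{b+o(1)}$.
\end{proof}

\begin{proposition}\label{prop:integer}
If $(X,G)$ is minimal and $a=\oac(X,G)$ is finite, then $a$ is an integer.
\end{proposition}
\begin{proof}
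Unitary groups have no small subgroups. So a continuous finite-dimensional unitary representation of $G$ is trivial on some $\prod_{i\ge j}T_i$, and thus on its normal closure $G\cap K_j$. It therefore extends to $K$. By the Peter--Weyl Theorem, every continuous homomorphism from $G$ to a compact group extends to $K$. Hence $(X,G)$ has a parametrisation with the group $K$.

Let $b=\lfloor a\rfloor$, fix $A\in(a,b+1)$ and put $c=1/(4A)$. Denote by $V_j(\delta,\nu)$ the relative measure of $B(\delta,\nu)\cap K_j$ in $K_j$. Some coset of $K_j$ meets $B(\delta/2,\nu/2)$ in relative measure at least $V(\delta/2,\nu/2)$. Translating back and using \eqref{eq:product} and Proposition~\ref{prop:volume}, we get
\begin{equation}\label{eq:Vj}
V_j(\delta,\nu)\ge V(\delta/2,\nu/2)\ge\nu^A\qquad\text{for all $j$ and all $\nu<\nu_0(\delta)$}.
\end{equation}

\emph{Step 1: for each $\delta>0$ and all large $j$,}
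\begin{equation}\label{eq:tail}
\rho_\delta(k)<n_j^{-c}\qquad\text{for all }k\in K_j.
\end{equation}
We use a result of Gowers \cite{Go} in the form given in \cite{NP}: if all non-trivial irreducible representations of a finite group $Q$ have dimension at least $D$, then $B^3=Q$ for each $B\ssq Q$ with $\#B>D^{-1/3}\#Q$. This applies to the groups $K_j/K_l$ with $D=n_j-1$. By \eqref{eq:Vj}, for large $j$, the open set $B(\delta/3,n_j^{-c}/3)\cap K_j$ has relative measure greater than $(n_j-1)^{-1/3}$. It contains a union of cosets of some $K_l$ with the same property. So its cube is $K_j$, and \eqref{eq:tail} follows from \eqref{eq:product}.

\emph{Step 2: reduction to a finite set.} Fix $\delta$, let $j$ be large, and write $n=n_j$, $q=q_{j-1}=n^{o(1)}$ and $\eta=n_{j+1}^{-c}$. Note that $\eta=o(1/q_j)$ and $qn\le q_j$. Apply \eqref{eq:tail} with $\delta/4$ and $j+1$, and average over $K_{j+1}$. By Fubini's Theorem, there is $\psi\colon K\to X$, constant on the cosets of $K_{j+1}$, such that $d(\phi,\psi)<\delta/4$ outside a set of measure at most $\eta$.

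For large $j$, each $w\in T_j$ moves every point of $X$ by less than $\delta/4$. The cosets of $K_{j+1}$ have measure $1/q_j>2\eta$. So each of them contains a point $u$ such that $d(\phi,\psi)<\delta/4$ at both $u$ and $wu$, and $\phi(wu)=w\phi(u)$. Hence $d(\psi(wu),\psi(u))<3\delta/4$ for all $u\in K$ and $w\in T_j$. Choosing representatives of the cosets $T_ju_j$, we obtain $\psi'\colon K\to X$ which depends only on $(u_1,\ldots,u_{j-1})$ and $1\cdot u_j$, and satisfies $d(\phi,\psi')<\delta$ outside a set of measure at most $\eta$.

We regard $\psi'$ as a map $\Psi\colon\{1,\ldots,n\}\to X^{S_1\times\cdots\times S_{j-1}}$, where the target carries the maximum metric. For $k\in K_j$, let $f_\gamma(k)$ be the proportion of $x\in\{1,\ldots,n\}$ with $d(\Psi(x),\Psi(xk_j))\ge\gamma$. Then
\begin{equation}\label{eq:f}
f_{3\delta}(k)\le q\,(\rho_\delta(k)+2\eta)\qquad\text{and}\qquad\rho_{20\delta}(k)\le f_{18\delta}(k)+2\eta.
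\end{equation}

\emph{Step 3: $\Psi$ is almost constant outside $b$ points.} By \eqref{eq:tail} and \eqref{eq:f}, $f_{3\delta}\le n^{-c/2}$ on $K_j$. Averaging over $k$, we find $x_0$ such that the sets
\[
E_i=\{x\mid d(\Psi(x),\Psi(x_0))\ge3i\delta\}\qquad(i=1,2,3)
\]
satisfy $\#E_1\le n^{1-c/2}$. If $k\in K_j$ and $\rho_\delta(k)<1/(2qn)$, then \eqref{eq:f} gives $f_{3\delta}(k)<1/n$, that is, $f_{3\delta}(k)=0$. So $k_j$ maps $E_{i+1}$ into $E_i$. Since $S_j$ is $(n-2)$-transitive, \eqref{eq:Vj} yields
\[
n^{-A-o(1)}\le V_j\big(\delta,1/(2qn)\big)\le(\#E_i/n)^{\#E_{i+1}}\qquad(i=1,2).
\]
The case $i=1$ shows that $\#E_2$ is bounded independently of $j$. The case $i=2$ then gives $\#E_3\le A+o(1)$. Hence $\#E_3\le b$ for large $j$.

\emph{Step 4: conclusion.} Outside $E_3$, the values of $\Psi$ are less than $18\delta$ apart. So $f_{18\delta}\le2b/n$ on $K_j$, and $f_{18\delta}(k)=0$ if $k_j$ fixes $E_3$ pointwise. By \eqref{eq:f}, for all large $j$,
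\[
K_j\ssq B\big(20\delta,(2b+1)/n_j\big)\qquad\text{and}\qquad V(20\delta,3n_{j+1}^{-c})\ge n_j^{-b}/q_{j-1}.
\]
Given a small $\nu$, choose $j$ with $(2b+1)/n_{j+1}\le\nu<(2b+1)/n_j$. If $\nu\ge3n_{j+1}^{-c}$, the second estimate gives $V(20\delta,\nu)\ge n_j^{-b-o(1)}\ge\nu^{b+o(1)}$. Otherwise, the first one, applied to $j+1$, gives $V(20\delta,\nu)\ge1/q_j=n_{j+1}^{-1/j}\ge\nu^{o(1)}$. As $\delta$ was arbitrary, Proposition~\ref{prop:volume} shows $a\le b$.
\end{proof}

\begin{remark}
In the discrete case of Theorem~\ref{thm:range}(ii), one cannot in general require $\uac=\oac$. Consider the countable group $\bigoplus_jS_j$. Each of its finite-dimensional unitary representations is trivial on $S_j$ for large $j$, and so extends to $K$. Step~1 therefore applies to its minimal actions with $\oac<\infty$. It gives $V(\delta,n_j^{-c})\ge1/q_{j-1}=n_j^{-o(1)}$, and hence $\uac=0$. For this group, $\oac$ takes every value in $\{0\}\cup[1,\infty]$, whereas $\ac$, when it exists, is $0$ or $\infty$.
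\end{remark}

\begin{thebibliography}{FGJK}
\bibitem[BGG]{BGG} M.~Baake, F.~G\"ahler and P.~Gohlke. Orbit separation dimension as complexity measure for primitive inflation tilings. arXiv:2311.03541.
\bibitem[Di]{Di} J.~Dixmier. \emph{$C^*$-algebras}. North-Holland, 1977.
\bibitem[DG]{DG} T.~Downarowicz and E.~Glasner. Isomorphic extensions and applications. \emph{Topol. Methods Nonlinear Anal.} 48 (2016).
\bibitem[Dr]{Dr} J.~Drewlo. Amorphic complexity and entropy for symbolic model sets. arXiv:2604.15818.
\bibitem[FG]{FG} G.~Fuhrmann and M.~Gr\"oger. Constant length substitutions, iterated function systems and amorphic complexity. \emph{Math. Z.} 295 (2020).
\bibitem[FGJ]{FGJ} G.~Fuhrmann, M.~Gr\"oger and T.~J\"ager. Amorphic complexity. \emph{Nonlinearity} 29 (2016).
\bibitem[FGJK]{FGJK} G.~Fuhrmann, M.~Gr\"oger, T.~J\"ager and D.~Kwietniak. Amorphic complexity of group actions with applications to quasicrystals. \emph{Trans. Amer. Math. Soc.} 376 (2023). arXiv:2101.05034.
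\bibitem[FGL]{FGL} G.~Fuhrmann, M.~Gr\"oger and D.~Lenz. The structure of mean equicontinuous group actions. \emph{Israel J. Math.} 247 (2022).
\bibitem[Go]{Go} W.~T.~Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem[Gr]{Gr} F.~P.~Greenleaf. Ergodic theorems and the construction of summing sequences in amenable locally compact groups. \emph{Comm. Pure Appl. Math.} 26 (1973).
\bibitem[GK]{GK} M.~Gr\"oger and E.~Krawczyk. Tameness, nullness, and amorphic complexity of automatic systems. arXiv:2602.23267.
\bibitem[HR]{HR} E.~Hewitt and K.~A.~Ross. \emph{Abstract Harmonic Analysis I}. Springer, 1963.
\bibitem[KK]{KK} S.~Kasjan and G.~Keller. Besicovitch covering numbers for $\mathcal B$-free and other shifts. Preprint, 2025.
\bibitem[KU]{KU} V.~Kr\"atschmer and M.~Urusov. A general Kolmogorov--Chentsov type theorem on general metric spaces with applications to limit theorems for Banach-valued processes. arXiv:2107.13837.
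\bibitem[Liu]{Liu} C.~Liu. Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions. arXiv:2607.27400.
\bibitem[NP]{NP} N.~Nikolov and L.~Pyber. Product decompositions of quasirandom groups and a Jordan type theorem. \emph{J. Eur. Math. Soc.} 13 (2011).
\bibitem[Sch]{Sch} M.~Schlottmann. Generalized model sets and dynamical systems. In \emph{Directions in Mathematical Quasicrystals}, Amer. Math. Soc., 2000.
\bibitem[Ta]{Ta} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem[Ti]{Ti} J.~Tits. Free subgroups in linear groups. \emph{J. Algebra} 20 (1972).
\bibitem[Ve]{Ve} W.~A.~Veech. Topological dynamics. \emph{Bull. Amer. Math. Soc.} 83 (1977).
\end{thebibliography}

\end{document}
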